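# The regular genus is not additive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove, in every dimension $d\ge4$, the conjecture that the regular genus of PL manifolds is additive under connected sum. One connected sum with $S^2\times S^{d-2}$ can lower the regular genus by an arbitrarily large amount. The main tool is a finiteness theorem: a bound on the regular genus leaves only finitely many fundamental groups, and finitely many simple chain homotopy types modulo any integer. In contrast, infinitely many PL structures on the K3 surface have the same regular genus. We also bound the regular genus below by the simplicial volume.

## 1. Introduction

Manifolds are closed, connected and PL unless stated otherwise. Gagliardi's regular genus $\mathcal G(M)$ [Ga] extends the genus of a surface and the Heegaard genus of a 3-manifold to all dimensions. It vanishes only on spheres [FG], and it is subadditive under connected sum. The following conjecture goes back to Ferri and Gagliardi [FG]; see also [BC, CCG1, CCG2].

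**Additivity Conjecture.** $\mathcal G(M\#N)=\mathcal G(M)+\mathcal G(N)$.

**Previous results.** For orientable manifolds the conjecture holds in dimension 2 and, by Haken's theorem, in dimension 3. In dimension 4, Basak and Casali [BC] proved
$$\mathcal G(M)\ge 2\chi(M)+5\operatorname{rk}\pi_1(M)-4, \tag{1}$$
and deduced additivity for manifolds with semi-simple crystallizations. Basak [Ba] extended additivity to all manifolds attaining (1). These include $\mathbb{CP}^2$, $S^2\times S^2$ and the K3 surface [BS, CCG1], as well as $S^2\times T^2$ and $T^4$ [AB]. Casali and Cristofori showed that the regular genus bounds the trisection genus from above [CC2]. They also showed that its generalization to 4-manifolds with boundary is not finite-to-one [CC1].

To my knowledge, additivity was open in every dimension $d\ge4$, and it was not known whether $\mathcal G$ is finite-to-one on closed 4-manifolds. We settle both questions.

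**Theorem A.** For every $d\ge4$ there are smooth orientable $d$-manifolds $M_0,M_1,M_2,\dots$ such that
$$M_n\#(S^2\times S^{d-2})\cong M_0\#(S^2\times S^{d-2})\ \text{ for all } n,\qquad \mathcal G(M_n)\to\infty .$$

So the Additivity Conjecture fails in every dimension $d\ge4$. In fact, no function of $\mathcal G(M\#N)$ bounds $\mathcal G(M)$. Also, the error in (1) is unbounded even when $\pi_1$ and $\chi$ are fixed.

The lower bound comes from a finiteness theorem. Call $M$ and $M'$ *simply equivalent mod $m$* if, for some identification $\pi_1M=\pi_1M'=\pi$, there is a chain equivalence
$$C_*(\widetilde M;\mathbb Z/m)\to C_*(\widetilde M';\mathbb Z/m)$$
over $(\mathbb Z/m)[\pi]$ that is *simple*. This means that its torsion in $K_1((\mathbb Z/m)[\pi])$ lies in the image of $\pm\pi$. The notion does not depend on the triangulations or handle decompositions used [Mi].

**Theorem B.** Fix $d\ge4$, $m\ge2$ and $\gamma\ge 0$. The $d$-manifolds with $\mathcal G\le\gamma$ have only finitely many fundamental groups. They fall into finitely many classes under simple equivalence mod $m$.

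Lens spaces show that this is false for $d=3$. Theorem B gives, for example, $\mathcal G(L(p,q)\times S^1)\to\infty$ as $p\to\infty$, whereas (1) gives the bound 6.

In dimension 4, Theorem B cannot be strengthened to finiteness of PL types.

**Theorem C.**

1. If a 4-manifold $M$ has a $(g;0,0,k)$-trisection, then $\mathcal G(M)\le 2g-k$.
2. Infinitely many pairwise distinct PL manifolds homeomorphic to the K3 surface have the same regular genus.

For $k=0$, part 1 and (1) give $\mathcal G(M)=2b_2(M)$. By the trisections of Lambert-Cole and Meier [LM], this computes the regular genus of the elliptic surfaces $E(n)$ and of all smooth complete intersection surfaces.

**Theorem D.** Let $M$ have dimension $d\ge4$.

1. If $M$ is orientable with simplicial volume $\|M\|>0$, then $\mathcal G(M)\ge1+\frac{d-3}{8}\|M\|$.
2. If some $d$ classes in $H^1(M;\mathbb F_2)$ have nonzero product, then $\mathcal G(M)\ge 1+(d-3)2^{d-3}$.

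Part 2 is sharp for $\mathbb{RP}^d$, where it recovers the value given in [CS].

**What remains open.** The manifolds of Theorem A are not simply connected. We do not decide additivity for simply connected 4-manifolds, the case that would imply the smooth Poincaré conjecture. By Theorem C, a counterexample there would give a simply connected 4-manifold with no $(g;0,0,0)$-trisection.

**Sources of ideas.** Our examples are doubles of thickened 2-complexes, distinguished by a form of Metzler's bias [Me], following Kreck–Schafer [KS] and Hambleton–Nicholson [HaN]. The form of the relators was suggested by [HLM]. Hofmann and Nicholson [HoN] recently constructed infinitely many stably diffeomorphic, homotopically distinct doubles with group $(\mathbb Z/4)^4*\mathbb Z$. Our family is of the same kind, and we claim no novelty for that phenomenon. We need an invariant that survives reduction mod 4 in every dimension, and we compute it directly.

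## 2. Preliminaries

See [FGG] for background. Let $\Delta=\{0,\dots,d\}$, ordered cyclically. A *coloured graph* $\Gamma$ is a finite loopless multigraph with exactly one edge of each colour of $\Delta$ at each vertex. A *$T$-residue* is a component of the subgraph with colours in $T$, and $g_T$ is the number of $T$-residues.

The complex $K=K(\Gamma)$ has one $d$-simplex for each vertex of $\Gamma$, and its vertices are coloured by $\Delta$. Its simplices of *type* $S$ (those with colour set $S$) correspond to the $(\Delta\setminus S)$-residues. Write $f_S$ for their number, and $K_S$ for the subcomplex of simplices with colours in $S$. The *link* of a simplex is the complex of the corresponding residue.

If $|K|\cong M$, then $\Gamma$ is a *gem* of $M$, and all links are spheres. A gem is a *crystallization* if $K$ has one vertex of each colour.

Attaching a disc to each $\{i,i+1\}$-residue gives a closed surface $F(\Gamma)$. For connected $\Gamma$ with $2p$ vertices, define $\rho(\Gamma)$ by
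$$2-2\rho(\Gamma)=\chi(F(\Gamma))=\sum_{i}g_{i,i+1}-(d-1)p. \tag{2}$$
Since colours may be renamed, $\mathcal G(M)$ is the minimum of $\rho$ over crystallizations of $M$. It is also the minimum over gems, because cancelling 1-dipoles does not change $\rho$.

An edge of $K$ is *short* if its two colours are cyclically consecutive, and *long* otherwise.

For a gem with $d\ge3$, the 3-coloured residues are 2-spheres, so
$$g_{ij}+g_{jk}+g_{ik}=2g_{ijk}+p. \tag{3}$$
We use two known consequences. First, let $\Gamma_{\hat j}$ be a crystallization $\Gamma$ with colour $j$ deleted, with the induced cyclic order. Then (2) and (3) give (cf. [CC1])
$$\rho(\Gamma)-\rho(\Gamma_{\hat j})=g_{j-1,j+1}-g_{j-1,j,j+1}\ge0. \tag{4}$$
Second, let $\Gamma$ be a gem of a 4-manifold, and let $K$ have $v$ vertices and $e$ long edges. Then (cf. [CCG2])
$$\rho(\Gamma)=2\chi(M)+1+e-2v. \tag{5}$$
To check this, let $e'$ be the number of short edges, $s=\sum g_{i,i+1}$ and $l=\sum g_{i,i+2}$. Summing (3) gives $2s+l=2e'+5p$ and $s+2l=2e+5p$. Also $\chi(M)=v-e-e'+s+l-3p$. Eliminating $e'$ and $l$ gives $s-3p=4v-2e-4\chi(M)$, which is (5).

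## 3. The finiteness theorem

**Lemma 1.** In a crystallization, $f_{\{a,b\}}\le2\rho(\Gamma)+1$ whenever $a,b$ are not consecutive.

*Proof.* Let $U$ be the vertex set of a union of $(\Delta\setminus\{a,b\})$-residues. Define a mod 2 cochain $\xi_U$ on $F(\Gamma)$ to equal $\delta 1_U$ on edges of colour $a$, and $0$ on other edges.

A face that involves colour $a$ does not involve colour $b$, so $\xi_U=\delta1_U$ on its boundary. On the boundary of any other face, $\xi_U=0$. Thus $\xi_U$ is a cocycle, depending linearly on $1_U$.

Suppose $\xi_U=\delta\psi$. Since $\Gamma_{\hat a}$ is connected, $\psi$ is constant, so $\xi_U=0$. Then $U$ is closed under all colours other than $b$. Since $\Gamma_{\hat b}$ is connected, $U$ is empty or everything. Hence $f_{\{a,b\}}-1\le\dim H^1(F(\Gamma);\mathbb F_2)=2\rho(\Gamma)$. ∎

The next lemma uses rank selection, as in Stanley [St].

**Lemma 2.** Let $L=K(\Gamma')$ be a $(d-1)$-sphere with cyclically ordered colour set $\Delta'$. For $U\subseteq\Delta'$, the homology $\widetilde H_*(L_U;\mathbb Z)$ is free and concentrated in degree $|U|-1$. Its rank $h_U$ satisfies $h_U=h_{\Delta'\setminus U}$. If $U$ consists of at least two arcs of the cycle $\Delta'$, then $h_U\le2\rho(\Gamma')$.

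*Proof.* The complex $L_U$ has dimension $|U|-1$. Its complement deformation retracts to $L_{\Delta'\setminus U}$, which has dimension $d-|U|-1$. Alexander duality gives the first two assertions, with $h_\emptyset=h_{\Delta'}=1$.

Euler characteristics and Möbius inversion now give $f_T(L)=\sum_{U\subseteq T}h_U$. The vertices, edges and faces of $F(\Gamma')$ are counted by the numbers $f_T(L)$ in which $T$ omits, respectively, no colour, one colour, or two consecutive colours.

Thus the coefficient of $h_U$ in $\chi(F(\Gamma'))$ is $1$ minus the Euler characteristic of the subgraph of the cycle induced on $\Delta'\setminus U$. This coefficient is $1$ for $U=\emptyset,\Delta'$. Otherwise it is $1-c(U)$, where $c(U)$ is the number of arcs of $U$. Therefore
$$2\rho(\Gamma')=\sum_{\emptyset\ne U\ne\Delta'}(c(U)-1)\,h_U ,$$
and every term is nonnegative. ∎

**Proof of Theorem B.** Let $\Gamma$ be a crystallization of $M$ with $\rho(\Gamma)\le\gamma$, and put $\pi=\pi_1M$.

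*Step 1: the group.* By Lemma 1, $K$ has at most $\binom{d+1}2(2\gamma+1)$ long edges. Since $d\ge4$, the long edges contain a spanning tree. Every oriented edge then has a *label* in $\pi$. The group $\pi$ is generated by the edges, with one relation for each tree edge and each triangle.

A short edge of type $\{i,i+1\}$ lies in a triangle of type $\{i,i+1,i+3\}$. Since $d\ge4$, the other two sides of this triangle are long. Use one such triangle to eliminate each short edge. This leaves a presentation with boundedly many generators and with relators of length at most 6. After repeated relators are discarded, there are only finitely many such presentations.

This proves the first assertion. From now on fix one of these presentations. Then $\pi$ is fixed, and all edge labels lie in a fixed finite set $\Omega\subset\pi$, namely the words of length at most 2.

*Step 2: a small chain complex.* Order the colours as
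$$(c_0,\dots,c_d)=(0,\,2,\,4,5,\dots,d,\,1,\,3).$$
Put $K^q=K_{\{c_0,\dots,c_q\}}$ and $U_q=\{c_0,\dots,c_{q-1}\}$. Let $L^q$ be the link of the vertex of colour $c_q$.

Lift the spanning tree to the universal cover $\widetilde K$. Lift each simplex so that its last vertex, in the above order, lies on the lifted tree. These lifts form a $\mathbb Z\pi$-basis of $C_*(\widetilde K)$. Write $\partial=\partial'+\partial''$, where $\partial''$ is the term that omits the last vertex. Then $\partial'$ has integer entries, and the nonzero entries of $\partial''$ lie in $\pm\Omega$.

Let $\widetilde K^q$ be the preimage of $K^q$. The simplices whose last vertex has colour $c_q$ correspond to the simplices of $L^q_{U_q}$, including the empty simplex. Hence, as based complexes,
$$C_*(\widetilde K^q,\widetilde K^{q-1})=\mathbb Z\pi\otimes E^q_*,\qquad E^q_*=\widetilde C_{*-1}(L^q_{U_q}).$$
By Lemma 2, the only homology of $E^q$ is the free abelian group $Z^q\subseteq E^q_q$ of cycles in the top degree $q$.

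Put $D_q=\mathbb Z\pi\otimes Z^q\subseteq C_q(\widetilde K^q)$, based by any $\mathbb Z$-basis of $Z^q$. For $z\in Z^q$, the chain $\partial z=\partial''z$ is a $(q-1)$-cycle of $\widetilde K^{q-1}$, so it lies in $D_{q-1}$. More precisely,
$$\partial z=\sum_{\omega\in\Omega}\omega\otimes z_\omega\qquad\text{with } z_\omega\in Z^{q-1}.$$
Thus $D_*$ is a subcomplex, and the entries of its boundary matrices are supported in $\Omega$.

Filter the inclusion $D_*\to C_*(\widetilde K)$ by $D_{\le q}\to C_*(\widetilde K^q)$. On each successive quotient it is induced from a chain equivalence of based complexes over $\mathbb Z$. Since $K_1(\mathbb Z)=\{\pm1\}$, additivity of torsion shows that the inclusion is a simple chain equivalence.

*Step 3: the ranks.* The rank of $D_q$ is $h_{U_q}(L^q)$.

- For $q=0$ and $q=d$ it is 1.
- For $q=1$ it is $f_{\{0,2\}}-1$. For $q=d-1$ it is $f_{\{1,3\}}-1$, by the symmetry in Lemma 2. Both are at most $2\gamma$ by Lemma 1.
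- For $2\le q\le d-2$, the set $U_q$ contains $0$ and $2$, while its complement in $\Delta\setminus\{c_q\}$ contains $1$ and $3$. So $U_q$ has at least two arcs, and the rank is at most $2\gamma$ by Lemma 2 and (4).

The boundary matrices of $D_*$ therefore have bounded size, and their entries are supported in $\Omega$. Modulo $m$ there are only finitely many such matrices. ∎

## 4. Failure of additivity

### 4.1 The manifolds

Let $X_n$ be the 2-complex of the presentation
$$\langle x,y,h\mid y^4,\ yxy^{-1}x^3,\ r_n\rangle,\qquad r_0=x^4,\quad r_n=x^4h^nx^{40}h^{-n}\ \ (n\ge1).$$
The first two relations give $x=y^4xy^{-4}=x^{81}$, so $x^{80}=1$. For $n\geq1$, the third says $x^4=h^nx^{-40}h^{-n}$. Squaring gives $x^8=1$, hence $x^{40}=1$, hence $x^4=1$. Conversely, $r_n$ is a consequence of $r_0$. So all these presentations define the same quotient of the free group:
$$\pi=P*\langle h\rangle,\qquad P=(\mathbb Z/4)^2 .$$

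Fix $d\ge4$. Let $N$ be a compact smooth spin $d$-manifold with one 0-handle, three 1-handles, and two 2-handles representing the first two relators. Form $N_n$ by attaching a 2-handle along $r_n$, framed so that the spin structure extends. Let
$$M_n=\partial(N_n\times I),$$
the double of $N_n$. The manifold $N_n\times I$ is built on its boundary by handles of index at least $d-1\ge3$. Hence $\pi_1M_n=\pi$.

**Lemma 3.** $M_n\#(S^2\times S^{d-2})\cong M_0\#(S^2\times S^{d-2})$.

*Proof.* Attach the thickened 2-handles for both $r_0$ and $r_n$ to $N\times I$, disjointly. The result is a spin manifold $W$.

The attaching circle for $r_0$ is null-homotopic in $M_n$. Since $d\ge4$, it is isotopic to a trivial circle. So $\partial W$ is the connected sum of $M_n$ with a linear $S^{d-2}$-bundle over $S^2$. This bundle is trivial because $\partial W$ is spin. The same argument applies with $0$ and $n$ exchanged. ∎

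### 4.2 A torsion computation

Put
$$R=\mathbb Z/4,\qquad \Lambda=R[\pi],\qquad A=R[t^{\pm1},(t-1)^{-1}].$$
The ring $R[t^{\pm1}]$ embeds in $A$. Map $\Lambda\to A$ by $x,y\mapsto1$ and $h\mapsto t$. This map respects the involutions given by inversion in $\pi$ and by $\bar t=t^{-1}$. Put $u_0=1$ and $u_n=1+2t^n$ for $n\ge1$. Note that $u_n^2=1$.

Let $C^n=C_*(\widetilde X_n;R)$, a based complex $\Lambda^3\to\Lambda^3\to\Lambda$. The Fox derivatives of the three relators map to
$$(0,4,0),\qquad(4,0,0),\qquad(4+40t^n,0,0),$$
with last vector $(4,0,0)$ when $n=0$. All of these vanish in $A$. So, for every $n$,
$$A\otimes_\Lambda C^n=\Big(A^3\xrightarrow{\ 0\ }A^3\xrightarrow{(0,0,t-1)}A\Big). \tag{6}$$
This complex has $H_0=0$, $H_1=A^2$ and $H_2=A^3$, with the evident bases.

**Lemma 4.**

(a) Every 2-cycle of $C^k$ maps to zero in $A\otimes C^k_2$.

(b) Let $a:C^n\to C^k$ be a chain map inducing $\epsilon=\pm1$ on $H_0=R$. Then $A\otimes a$ induces $\epsilon I$ on $H_1$, and $\epsilon\operatorname{diag}(1,1,u_nu_k)$ on $H_2$.

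*Proof.* Extend $C^k$ to a free $\Lambda$-resolution of $R$ by adding modules in degrees at least 3. This gives canonical maps
$$\iota_k:H_i(A\otimes C^k)\to H_i(\pi;A),$$
which are bijective for $i=1$ and surjective for $i=2$.

The standard periodic resolution for the group $\mathbb Z/4$ has zero differentials with trivial coefficients in $R$. By Mayer–Vietoris and Künneth, $H_2(\pi;A)=H_2(P;A)\cong A^3$. A surjection $A^3\to A^3$ over a commutative ring is bijective. So $\iota_k$ is bijective for $i=2$ as well. This says that the third differential of the resolution vanishes after tensoring with $A$, which is (a).

By the comparison theorem for resolutions, $\iota_ka_*=\epsilon\,\iota_n$. It remains to compute $\iota_0^{-1}\iota_n$ for $n\ge1$. The identity $r_n=r_0\,h^nr_0^{10}h^{-n}$ gives a chain map $C^n\to C^0$ that multiplies the last 2-cell by $1+10h^n$ and fixes all other cells. Hence $\iota_0^{-1}\iota_n$ is $I$ on $H_1$ and $\operatorname{diag}(1,1,u_n)$ on $H_2$. Since $u_k^{-1}=u_k$, (b) follows. ∎

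**Proposition 5.** If $n,k\ge1$ and there is a simple $\Lambda$-linear chain equivalence $C_*(\widetilde M_n;R)\to C_*(\widetilde M_k;R)$, then $n=k$.

*Proof.* Decompose $M_n$ into the handles of $N_n$, followed by the dual handles of the second copy of $N_n$. Its chain complex contains $C^n$. The quotient is the dual complex $(C^n)^\vee$, which lies in degrees $d-2,d-1,d$ and has the conjugate transposed matrices, up to sign.

The folding retraction $M_n\to N_n$ splits this extension. The resulting change of basis is triangular with identity diagonal blocks, so it has trivial torsion. We thus have a simple equivalence
$$f:C^n\oplus(C^n)^\vee\to C^k\oplus(C^k)^\vee .$$
Consider its components
$$a:C^n\to C^k,\qquad b:(C^n)^\vee\to C^k,\qquad c:(C^n)^\vee\to(C^k)^\vee .$$

The dual summands vanish in degrees 0 and 1. So $a$ induces a unit of $R$, that is $\pm1$, on $H_0$. Applying this to the dual equivalence $f^\vee$ shows that $c^\vee:C^k\to C^n$ also induces $\pm1$ on $H_0$. Thus Lemma 4(b) applies to both $a$ and $c^\vee$.

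If $d\ge5$, then $b=0$ for degree reasons. If $d=4$, then $b$ is concentrated in degree 2. Its image consists of cycles, because $(C^n)^\vee$ vanishes in degree 1. So $A\otimes b=0$ by Lemma 4(a). In either case, $A\otimes f$ is block triangular.

By (6), the source and target of $A\otimes f$ are the same based complex. This complex is the direct sum of its free homology and a contractible complex. Conjugating by the inclusion of the homology summand shows that the determinant of the torsion of $A\otimes f$ is the alternating product of its determinants on homology. By Lemma 4(b), this product is
$$\pm\,u_nu_k\,(\bar u_n\bar u_k)^{(-1)^d}=\pm\big(1+2(t^n+t^{-n}+t^k+t^{-k})\big).$$

Since $f$ is simple, this element equals $\pm t^j$ for some $j$. Reduction mod 2 gives $j=0$. So $2(t^n+t^{-n}+t^k+t^{-k})$ is a constant in $R[t^{\pm1}]$, which forces $n=k$. ∎

### 4.3 Proof of Theorem A

We first recall why $\operatorname{Out}(\pi)$ is finite. Finite subgroups of $\pi$ are conjugate into $P$. So every outer class contains an automorphism $\alpha$ with $\alpha(P)=P$. Write $\alpha(h)=pwp'$, where $p,p'\in P$ and the reduced word $w$ begins and ends with powers of $h$.

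Then $P$ and $w$ generate $\pi$, so $w$ has exponent sum $\pm1$ in $h$. Every nonzero power of $w$ also begins and ends with a power of $h$. Hence there is no cancellation in an alternating product of such powers and nontrivial elements of $P$. It follows that $h$ is a power of $w$, so $w=h^{\pm1}$. This leaves finitely many choices for $\alpha$.

Now suppose that $\mathcal G(M_n)\le\gamma$ for infinitely many $n\ge1$. By Theorem B, infinitely many of these $M_n$ are simply equivalent mod 4 to a single one of them, through automorphisms $\alpha_n$ of $\pi$. Choose $n\ne k$ among them such that $\alpha_k^{-1}\alpha_n$ is inner.

We obtain a simple equivalence $C_*(\widetilde M_n;R)\to C_*(\widetilde M_k;R)$ that is semilinear over an inner automorphism. Multiplying by an element of $\pi$ makes it $\Lambda$-linear and keeps it simple. This contradicts Proposition 5.

Hence $\mathcal G(M_n)\to\infty$. Together with Lemma 3, this proves Theorem A. ∎

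## 5. Trisections and exotic K3 surfaces

In dimension 4 we identify the smooth and PL categories. A *$(g;0,0,k)$-trisection* [GK] is a decomposition of $M$ into two 4-balls and a copy of $\natural^k(S^1\times B^3)$. The pairwise intersections are genus $g$ handlebodies, and their common boundary is the triple intersection. In this situation $\chi(M)=2+g-k$.

We build gems from their dual cell complexes. Suppose $M=B_0\cup\dots\cup B_4$, and put $B_S=\bigcap_{i\in S}B_i$. Suppose that each $B_S$ is a disjoint union of PL balls of dimension $5-|S|$, with boundary $\bigcup_{j\notin S}B_{S\cup\{j\}}$.

These balls form a regular cell complex. Colour the arcs of $B_{\Delta\setminus\{i\}}$ by $i$. The 1-skeleton becomes a coloured graph $\Gamma$ whose residues correspond to the cells. The cell complex and $K(\Gamma)$ have opposite face posets, and therefore isomorphic barycentric subdivisions. So $\Gamma$ is a gem of $M$, and $f_S$ is the number of components of $B_S$.

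### 5.1 Proof of Theorem C(1)

We may assume $g\ge1$.

*Step 1: a model for the third sector.* Take vertices $a_1,a_2,a_3,b_1,b_2,b_3$, and join $a_s$ to $b_{\sigma_i(s)}$ by an edge of colour $i$. Here $\sigma_2,\sigma_3,\sigma_4$ are the three even permutations of $\{1,2,3\}$. The permutations $\sigma_0,\sigma_1$ are transpositions, either different (type I) or equal (type II).

For distinct $i,j\in\{2,3,4\}$ we have $g_{ij}=1$ and $g_{0j}=g_{1j}=2$. Also $g_{01}=1$ in type I, and $g_{01}=3$ in type II. Euler characteristics then show:

- The $\{2,3,4\}$-residue is a torus.
- Every other triple of colours gives one 2-sphere, except that $\{0,1,j\}$ gives two 2-spheres in type II.
- Each $\{0,1,i,j\}$-residue has genus zero for the cyclic order $(0,i,1,j)$, so it represents $S^3$.

Thus the associated complex $K$ is an orientable manifold away from its single edge of type $\{0,1\}$. Let $B_i$ be the dual block of its vertex of colour $i$. Then $X=B_2\cup B_3\cup B_4$ is a regular neighbourhood of $K_{\{2,3,4\}}$.

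Likewise $X\cap B_1$ is a regular neighbourhood, in the link of vertex 1, of the subcomplex with colours $2,3,4$. That subcomplex has 3 vertices, 6 edges and 3 triangles. Each triangle has a free edge, because each 0-coloured edge of the graph is parallel to an edge of colour 2, 3 or 4. So the subcomplex collapses to a circle, and $X\cap B_1$ is a solid torus. By symmetry, so is $X\cap B_0$.

In type I, $K_{\{2,3,4\}}$ is a single triangle, so $X$ is a ball. In type II it is the 2-complex just described, so $X\cong S^1\times B^3$.

Now take a graph connected sum of $g-k$ graphs of type I and $k$ graphs of type II. This forms connected sums of links, and boundary connected sums of the manifolds $X$, $X\cap B_0$ and $X\cap B_1$. We obtain
$$X=B_2\cup B_3\cup B_4\cong\natural^k(S^1\times B^3),$$
with a genus $g$ Heegaard splitting $\partial X=(X\cap B_0)\cup(X\cap B_1)$.

The genus $g$ splitting of $\#^k(S^1\times S^2)$ is unique [Wa], and every diffeomorphism of $\partial X$ extends over $X$ [LP]. So we may identify $X$, together with its splitting, with the third sector of the trisection of $M$. Redefine $B_0$ and $B_1$ to be the two ball sectors.

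Now every $B_i$ is a ball. Every $B_S$ is a disjoint union of balls, except for the handlebody $H=B_{01}$. Among the five long pairs, $B_{02},B_{03},B_{13},B_{14}$ are connected, and $B_{24}$ has $k+1$ components.

*Step 2: cutting $H$.* The surface $\partial H$ is the union of the three discs $B_{012},B_{013},B_{014}$. Choose $g$ disjoint meridian discs that cut $H$ into a ball. Isotope their boundaries off $B_{013}$ and make them transverse to $B_{0124}$. Each boundary is essential, so it consists of arcs lying alternately in $B_2$ and $B_4$.

Let $D$ be one of these discs. Divide it into a central disc $D_3$ and a collar. Divide the collar radially into rectangles, one for each boundary arc. For $j=2,4$, let $D_j$ be the union of the rectangles whose boundary arcs lie in $B_j$.

Let $Q=[-1,1]^2$, with lower half $Q_0$ and upper half $Q_1$. Using collars, choose a product neighbourhood $D\times Q$ of $D$ in $B_0\cup B_1$ such that:

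- it meets $B_i$ in $D\times Q_i$, for $i=0,1$;
- it meets $B_j$ in $(\partial D\cap B_j)\times Q$, for $j=2,3,4$.

Remove this neighbourhood from $B_0$ and $B_1$, taking closures. Add $D_j\times Q$ to $B_j$ for $j=2,3,4$.

Each of $B_0$ and $B_1$ loses a half-ball at its boundary, so it remains a ball. The handlebody $H$ is cut along $D$.

Every other intersection has the form $B_{T\cup I}$, with $\emptyset\ne T\subseteq\{2,3,4\}$ and $I\subseteq\{0,1\}$. Put $D_T=\bigcap_{j\in T}D_j$, and let $J_\emptyset=Q$, $J_i=Q_i\cap\partial Q$ and $J_{01}=J_0\cap J_1$. Then $B_{T\cup I}$ changes in two stages.

- First, it loses some half-balls at its boundary if $|I|=1$. It is cut along arcs or points if $|I|=2$. It loses nothing if $I=\emptyset$.
- Second, it gains the balls forming $D_T\times J_I$. If $3\notin T$, each of them is attached along a single boundary ball. If $3\in T$, they are new components.

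So $B_{T\cup I}$ remains a disjoint union of balls. Among the blocks and the long pairs, exactly $B_3$, $B_{03}$ and $B_{13}$ change their number of components, and each gains one.

After treating all $g$ discs, we have a gem of $M$ with $v=5+g$ and $e=5+k+2g$. By (5), its genus is $2\chi(M)-4+k=2g-k$. ∎

**Corollary 6.** Let $M$ consist of a 0-handle, 2-handles attached along a link of tunnel number $\tau$, and a 4-handle. Then $\mathcal G(M)\le b_2(M)+\tau+1$.

*Proof.* The link lies in one handlebody of a genus $g=\tau+1$ Heegaard splitting of $S^3$, dual to part of a system of meridian discs. By the construction of [GK, Lemma 14], this gives a $(g;0,0,g-b_2(M))$-trisection, after reordering the sectors. ∎

### 5.2 Proof of Theorem C(2)

Let $E(2)_p$ be the logarithmic transform of multiplicity $p$ of the elliptic K3 surface $E(2)$. For odd $p\ge1$, these manifolds are homeomorphic to $E(2)$ and pairwise nondiffeomorphic [GS, §§3.3, 8.3]. It suffices to bound their regular genus independently of $p$. They are known to have handle decompositions without 1- and 3-handles [GS, §8.3]. We construct such decompositions with bounded tunnel number.

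Remove neighbourhoods of a regular fibre $\Phi$ and of a section from $E(2)$. What remains is a Lefschetz fibration over the disc, with punctured-torus fibre and 24 vanishing cycles. These alternate between two curves that meet once. Delete the last Lefschetz 2-handle, and call the result $V$. Two of the remaining 2-handles cancel the two 1-handles, so $V$ is a 4-ball with 2-handles attached.

Write $\partial\nu\Phi=S^1_a\times S^1_\mu\times S^1_b$. Here $\mu$ is the meridian of $\Phi$, and $a$ is the vanishing cycle of the deleted handle. The region between $\partial\nu\Phi$ and $V$ consists of two 2-handles. One is attached along a circle parallel to $a$. The other comes from the section and is attached along a circle parallel to $\mu$.

Choose a torus $T=S^1_a\times S^1_\mu\times\{\mathrm{pt}\}$ that misses both attaching regions. Let $\psi$ be the twist along $T$ in the direction $\mu$, supported near $T$. Gluing in $S^1_a\times S^1_\mu\times D^2$ by $\psi^p$ sends its meridian to $b+p\mu$, and so produces $E(2)_p$.

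Let $U$ be the union of $S^1_a\times S^1_\mu\times D^2$ with the two 2-handles. It does not depend on $p$. The two handles cancel its 1-handles, so $U$ is a 4-ball with one 2-handle. Thus
$$E(2)_p=U\cup_{\psi^p}V,$$
where $\psi$ is now the twist along $T$ in the fixed 3-manifold $Y=\partial U=\partial V$.

Let $J_U,J_V\subset Y$ be the unions of the belt circles of the 2-handles of $U$ and $V$. Make them disjoint and transverse to $T$. Arrange that no $\mu$-circle of $T$ contains two of the intersection points. Turning $V$ upside down presents $E(2)_p$ as in Corollary 6. The exterior $E_p$ of the attaching link is the exterior of $\psi^p(J_U)\cup J_V$ in $Y$.

Hence $E_p$ is obtained from $E_0$ by cutting along the punctured torus $T$ and regluing. The regluing pushes each point of $J_U\cap T$ around its $\mu$-circle $p$ times. Each push is a product of opposite powers of Dehn twists about two nearby parallel circles. Such twists are realized by Dehn surgeries on those circles. So all the $E_p$ are Dehn fillings of one compact 3-manifold $E^*$.

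Fix a Heegaard splitting of $E^*$, of genus $g_0$ say, with all boundary tori on one side. It remains a Heegaard splitting after Dehn filling. So each of the links has tunnel number at most $g_0-1$. Corollary 6 gives $\mathcal G(E(2)_p)\le22+g_0$ for all $p$. ∎

## 6. The volume bound

**Proof of Theorem D.** Take a crystallization $\Gamma$ realizing $\mathcal G(M)$. Label the oriented edges of $K(\Gamma)$ by elements of $\pi=\pi_1M$, as in Section 3. For a vertex $v$ of $\Gamma$, let $\lambda_{ab}(v)$ be the label of the edge from colour $a$ to colour $b$ in the simplex of $v$. Then $\lambda_{ab}\lambda_{bc}=\lambda_{ac}$, so $\lambda(v)$ is a $d$-simplex of the bar complex of $\pi$.

Suppose that $v$ and $w$ are joined by edges of two colours $i$ and $j$. Then $\lambda_{ab}(v)=\lambda_{ab}(w)$ for $\{a,b\}\ne\{i,j\}$. Passing through a third colour gives equality for $\{i,j\}$ too. So $\lambda(v)=\lambda(w)$.

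*Cancel* this pair: delete $v$ and $w$, and weld the hanging edges of equal colour. The new graph may be disconnected and need not represent a manifold. However, the labels $\lambda_{ab}$ still agree across every edge whose colour is not $a$ or $b$. So the operation can be repeated. It also preserves any bipartition.

*Claim: cancellation does not increase the total genus*, meaning the number of components minus $\chi(F)/2$.

We perform the cancellation one colour at a time. Suppose colour $c-1$ joins $v$ to $w$, but colour $c$ does not. Replace the $c$-coloured edges $vv',ww'$ by $vw,v'w'$. Then $g_{c-1,c}$ rises by one, and $g_{c,c+1}$ falls by at most one. So $\chi(F)$ does not fall.

The number of components rises by at most one. If it does rise, the two new edges lie on different $\{c,c+1\}$-cycles, which formed a single cycle before. In that case $\chi(F)$ rises by two.

Eventually $v$ and $w$ form a two-vertex component of genus zero, which we delete. This proves the claim.

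Cancel pairs until no double edge remains, and let $\nu$ be the number of surviving vertices. Every face now has length at least 4, so
$$\chi(F)\le\frac{(d+1)\nu}4-\frac{(d-1)\nu}2=-\frac{(d-3)\nu}{4}.$$
If $\nu>0$, the claim gives
$$\mathcal G(M)\ge1+\frac{d-3}8\,\nu. \tag{7}$$

*Part 1.* The cycle $\sum\pm\lambda(v)$, signed by the bipartition of $\Gamma$, represents the image of $[M]$ in $H_d(\pi;\mathbb R)$. Cancellation does not change this cycle. By Gromov's mapping theorem [Gr], the $\ell^1$-seminorm of its class is $\|M\|$. Hence $\nu\ge\|M\|>0$, and (7) applies.

*Part 2.* We use a parity argument in the spirit of [AK]. Let $\alpha_1,\dots,\alpha_d:\pi\to\mathbb F_2$ be classes with nonzero product. For every $\epsilon\in\mathbb F_2^d$,
$$\sum_{v\in\Gamma}\ \prod_{i=1}^d\big(\alpha_i(\lambda_{i-1,i}(v))+\epsilon_i\big)=1 .$$
Indeed, this sum evaluates the cup product on $[M]$, after adding to the $i$-th cocycle $\epsilon_i$ times the coboundary of the vertex of colour $i$.

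So every vector of $\mathbb F_2^d$ occurs as $(\alpha_i(\lambda_{i-1,i}(v)))_i$ for an odd number of vertices $v$. Cancellation removes pairs with equal labels. Hence $\nu\ge2^d$, and (7) applies. ∎
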